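\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\overline{\mathfrak{e}}}
\newcommand{\Root}{\mathfrak{R}}
\newcommand{\Map}{\mathfrak{M}_\infty}

\title{How fast the peeling swallows the root: a supermartingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Curien and Marzouk~\cite{CM} proved that, in an infinite Boltzmann planar map with bounded face-degrees, the root-edge survives $n$ steps of any peeling process with probability at most $n^{-2c/3+o(1)}$, where $c \approx 0.128$ solves an explicit integral equation. We give a short proof, which applies the maximal inequality to one explicit supermartingale and involves neither scaling limits nor L\'evy processes. The same argument also identifies the optimal exponent, in which $c$ is replaced by $c_* \approx 0.221$.
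\end{abstract}

\section{Introduction}

A \emph{peeling process} reveals a random planar map by looking behind one boundary edge at a time. The idea goes back to Watabiki~\cite{Watabiki} and was made rigorous by Angel~\cite{Angel} for triangulations; we work with the version of Budd~\cite{Budd}, which allows for faces of any degree.

Let $\q = (q_k)_{k \ge 1}$ be a finitely supported sequence of non-negative numbers, with $q_k>0$ for some $k \ge 3$, and give each finite rooted planar map the weight $\prod_{f} q_{\deg(f)}$, where $f$ ranges over its faces. We assume that the total weight is finite and would become infinite if any $q_k$ were increased; that is, $\q$ is \emph{admissible} and \emph{critical}. Large maps sampled according to these weights have a one-ended local limit $\Map$, the \emph{infinite Boltzmann map}, see Stephenson~\cite{Stephenson}. A \emph{filled-in} peeling process is a sequence $\e_0 \subset \e_1 \subset \dots \subset \Map$ of finite sub-maps with one hole, which starts from the root-edge $\Root$. At each step an algorithm chooses an edge to peel on the boundary $\partial \e_n$ of the hole. The only constraint is that the algorithm be \emph{Markovian}: it has no access to the unexplored part of the map.

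Our purpose is to give a simple proof of the main theorem of~\cite{CM}. For $a>0$ and $u \in [0,1]$, put
\[
B(a) = \int_0^1 x^{a-1}(1-x)^{1/2} \d x
\qquad\text{and}\qquad
I_a(u) = \int_0^u x^{a+1/2}(1-x)^{-5/2} \d x .
\]
The product $B(a) I_a(1/2)$ is continuous in $a$ and decreases strictly from $\infty$ to $0$.

\begin{thm}[Curien \& Marzouk~\cite{CM}]\label{thm:main}
Let $c \approx 0.128$ be defined by $B(c) I_c(1/2) = 4\pi/3$. Every filled-in Markovian peeling process of $\Map$ satisfies
\[
\P(\Root \in \partial \e_n) \le n^{-2c/3+o(1)} \qquad\text{as } n \to \infty.
\]
\end{thm}

The proof in~\cite{CM} starts from an observation that we keep: a step which swallows more than half of the boundary removes the root with probability at least $1/2$. Such steps are then counted, one dyadic scale at a time, through the convergence of the perimeter to a stable process conditioned to stay positive. The constant $c$ is finally extracted from the Lamperti representation of that process, using the formulae of~\cite{CC,CKP}. Here we bypass all of this by looking at a single peeling step. For $a<c$, the $a$-th power of the perimeter, slightly corrected and set to zero once the root is swallowed, is a supermartingale. The equation for $c$ only records where the leading term of its drift changes sign.

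This supermartingale can be seen as a discrete counterpart of the exponential martingale of~\cite[Section~2.3]{CM}. Bounding passage times by means of power functions is a classical method, due to Lamperti~\cite{Lamperti} and developed by Aspandiiarov, Iasnogorodski \& Menshikov~\cite{AIM}. Drift calculations close to ours are made for heavy-tailed chains by Georgiou, Menshikov, Petritis \& Wade~\cite{GMPW}, see also Bertoin \& Kortchemski~\cite{BK}. We borrow this method but use no result from these papers or from~\cite{CM}: our only input on maps is the law of one peeling step, found by Budd~\cite{Budd}.

\paragraph{The optimal exponent.}
The proof of Theorem~\ref{thm:main} is contained in Section~\ref{sec:estimates}. It discards one term of the drift, and in Section~\ref{sec:optimal} we show what is gained by keeping it.

\begin{thm}[Optimal exponent]\label{thm:optimal}
Let $c_* \approx 0.221$ be defined by $B(c_*) I_{c_*}(1/2) = 2\pi/3$. Every filled-in Markovian peeling process of $\Map$ satisfies
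\[
\P(\Root \in \partial \e_n) \le n^{-2c_*/3+o(1)}.
\]
Equality holds for an algorithm which peels opposite to a fixed side of the root-edge for as long as this side lies on the boundary.
\end{thm}

Since $c_*>c$, this corrects a side remark of~\cite{CM}, according to which the latter algorithm achieves the exponent $2c/3$. Indeed, when one peels opposite to the root, a swallowed arc longer than half of the boundary contains the root on whichever side of the peel edge it lies.

\section{One-step estimates}\label{sec:estimates}

We first describe the effect of a peeling step on a marked edge and on powers of the perimeter. We then prove Theorem~\ref{thm:main}, leaving an elementary calculation to Section~\ref{sec:calculation}.

\subsection{Peeling with a marked edge}

Let $P_n \ge 1$ be the number of edges of $\partial \e_n$. The sub-map $\e_0$ is obtained by slitting the root-edge open, so $P_0=2$, and $\Root \in \partial \e_n$ means that at least one of these two edges is still on the boundary. Suppose that $P_n=p$ and label the edges of $\partial \e_n$ by $0, 1, \dots, p-1$ in cyclic order, starting from the peel edge. If $P_{n+1}=m$, then the step is of one of two kinds.
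\begin{enumerate}
\item When $m \ge p-1$, a new face of degree $m-p+2$ is glued on the edge $0$, and all the other edges stay on the boundary.
\item When $m \le p-2$, the edge $0$ is glued to another boundary edge and the finite region thus enclosed is filled in. The new boundary is either $\{1, \dots, m\}$ or $\{p-m, \dots, p-1\}$.
\end{enumerate}

Let $\F_n$ be generated by the exploration up to time $n$, including the choice of the next peel edge. Budd~\cite{Budd} shows that there are a probability measure $\nu$ on $\Z$ and a positive function $h$ on $\{1,2,\dots\}$ (denoted there by $h^{(1)}_r$), which depend only on $\q$, such that on the event $\{P_n=p\}$,
\begin{equation}\label{eq:step}
\P(P_{n+1}=m \mid \F_n) = \nu(m-p) \frac{h(m)}{h(p)}, \qquad m \ge 1,
\end{equation}
and such that, given $\F_n$ and $P_{n+1}$, the two outcomes of a step of the second kind are equally likely. Moreover $\nu$ has mean zero, its support is bounded above, and there are constants $C, C'>0$ such that, at infinity,
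\begin{equation}\label{eq:tails}
\nu((-\infty,-t)) \sim C t^{-3/2}
\qquad\text{and}\qquad
h(p) \sim C' \sqrt{p}.
\end{equation}
In this form, these facts hold for both bipartite and non-bipartite maps.

Fix an edge $E$ of $\partial \e_0$ and consider the decreasing sequence of events $A_n = \{E \in \partial \e_n\}$. For $a \in \R$, set
\[
f_a(p) = \frac{p^{a+1/2}}{h(p)}.
\]
By~\eqref{eq:tails} there exists $\eta>0$ such that $\eta p^a \le f_a(p) \le \eta^{-1} p^a$ for all $a$ and all $p \ge 1$. The advantage of $f_a$ over $p^a$ is that it cancels the factor $h(m)$ in~\eqref{eq:step}. Finally, for $u \in [0,\infty]$ and integers $0 \le j \le p/2$, put
\begin{gather*}
L_a(p,u) = \sum_{1 \le m < up} \nu(m-p) \Big(\frac{m}{p}\Big)^{a+1/2},
\\
\lambda_a(p,j) = L_a(p,\infty) - \tfrac12 L_a(p, j/p) - \tfrac12 L_a(p, 1-j/p).
\end{gather*}

\begin{lem}\label{lem:step}
Let $a \in \R$. On the event $A_n$, write $p=P_n$ and let $j$ be the label of $E$, the direction of the labelling being chosen so that $j \le p/2$. Then
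\[
\E\big[f_a(P_{n+1}) \one_{A_{n+1}} \mid \F_n\big] \le \lambda_a(p,j) f_a(p),
\]
with equality if $j \ne 0$.
\end{lem}

\begin{proof}
If $j \ne 0$, the description of the two kinds of steps gives
\[
\P(A_{n+1} \mid \F_n, P_{n+1}=m) = 1 - \tfrac12 \ind{m<j} - \tfrac12 \ind{m<p-j}.
\]
If $j=0$, then $E$ is peeled, so the left-hand side is zero and we have an inequality instead. Multiply by $f_a(m)$ and by the probability~\eqref{eq:step}, and sum over $m \ge 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The two integrals in the theorem come from the following limits, proved in Section~\ref{sec:calculation}.

\begin{lem}\label{lem:limits}
For every $a>0$ and $u \in [0,1)$, as $p \to \infty$,
\[
p^{3/2} L_a(p,u) \longrightarrow \frac{3C}{2} I_a(u)
\qquad\text{and}\qquad
p^{3/2} \big(L_a(p,\infty)-1\big) \longrightarrow \frac{\pi C}{B(a)}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
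Fix $a \in (0,c)$. For all $j \le p/2$ we have
\[
\lambda_a(p,j) \le L_a(p,\infty) - \tfrac12 L_a(p,1/2)
= 1 + C p^{-3/2} \Big( \frac{\pi}{B(a)} - \frac34 I_a(1/2) + o(1) \Big).
\]
Since $a<c$ means precisely that $B(a) I_a(1/2) > 4\pi/3$, there are $\delta \in (0,1)$ and $p_0$ such that
\begin{equation}\label{eq:drift}
\lambda_a(p,j) \le 1 - \delta p^{-3/2} \qquad\text{for all } p \ge p_0 \text{ and } j \le p/2 .
\end{equation}

To deal with small perimeters we add to $f_a$ a multiple of $f_{-1/2} = 1/h$, for which
\[
\lambda_{-1/2}(p,j) \le L_{-1/2}(p,\infty) = 1 - \nu((-\infty,-p]) < 1 \qquad\text{for every } p \ge 1.
\]
Only finitely many pairs $(p,j)$ are not covered by~\eqref{eq:drift}, so we may choose $K>0$ such that, for all pairs,
\[
\big(\lambda_a(p,j) - 1 + \delta p^{-3/2}\big) f_a(p) \le K \big(1-\lambda_{-1/2}(p,j)\big) f_{-1/2}(p).
\]
Put $V = f_a + K f_{-1/2}$. As $p^{-3/2} f_a(p) = f_{a-3/2}(p)$, the last display and Lemma~\ref{lem:step} show that
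\[
M_n = V(P_n) \one_{A_n} + \delta \sum_{k=0}^{n-1} f_{a-3/2}(P_k) \one_{A_k}
\]
is a non-negative supermartingale.

Now let $n \ge 1$ and suppose that $A_n$ occurs. If $P_k \ge n^{2/3}$ for some $k<n$, then $M_k \ge f_a(P_k) \ge \eta n^{2a/3}$. Otherwise, since $a<3/2$, each of the $n$ terms of the sum is at least $\eta n^{2a/3-1}$, and $M_n \ge \delta \eta n^{2a/3}$. The maximal inequality for non-negative supermartingales therefore yields
\begin{equation}\label{eq:final}
\P(A_n) \le \P\Big(\max_{k \le n} M_k \ge \delta \eta n^{2a/3}\Big) \le \frac{V(P_0)}{\delta \eta} \, n^{-2a/3}.
\end{equation}
It remains to sum over the two edges $E$ of $\partial \e_0$ and to let $a \uparrow c$.
\end{proof}

\noindent\textbf{Remark:} The constants in~\eqref{eq:final} depend only on $\q$ and $a$, and the value of $P_0$ played no role. If the exploration starts from any sub-map with a hole of perimeter $\ell$, a given boundary edge thus survives $n$ steps with probability $O((\ell/n^{2/3})^a)$, uniformly in $\ell$, in $n$ and in the algorithm.

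\subsection{Calculation of the drift via the Beta integral}\label{sec:calculation}

\begin{proof}[Proof of Lemma~\ref{lem:limits}]
Put $s = a+1/2$ and let $-Y$ have law $\nu$, so that
\[
L_a(p,u) = \E\big[(1-Y/p)_+^s \ind{1-Y/p<u}\big].
\]
By~\eqref{eq:tails}, we have $p^{3/2} \P(1-Y/p<x) \to C(1-x)^{-3/2}$ for every $x<1$. Hence on $(-\infty,u)$ the measures $p^{3/2} \P(1-Y/p \in \mathrm{d}x)$ converge weakly to $\frac{3C}{2} (1-x)^{-5/2} \d x$. Integrating $x_+^s$ gives the first limit.

For the second one, let $G(y) = (1-y)_+^s - 1 + sy$. Since $Y$ is centred, $L_a(p,\infty) - 1 = \E[G(Y/p)]$. Since $Y$ is bounded below and $G(y) = O(y^2)$ near $0$, the event $\{Y \le 0\}$ contributes $O(p^{-2})$ to this expectation. By Fubini's theorem and dominated convergence,
\[
p^{3/2} \, \E\big[G(Y/p) \ind{Y>0}\big]
= \int_0^\infty G'(y) \, p^{3/2} \P(Y>py) \d y
\longrightarrow C \int_0^\infty G'(y) y^{-3/2} \d y .
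\]
Both theorems apply because $t^{3/2} \P(Y>t)$ is bounded on $(0,\infty)$ and $G'(y) = s(1-(1-y)^{s-1} \ind{y<1})$ is absolutely integrable against $y^{-3/2} \d y$.

To evaluate the limit, substitute $(1-y)^{s-1} = (1-y)^s + y(1-y)^{s-1}$ in $G'$, and then integrate the first of the two resulting terms by parts:
\begin{align*}
\int_0^\infty G'(y) y^{-3/2} \d y
&= s \int_0^\infty \big(1-(1-y)_+^s\big) y^{-3/2} \d y - s \int_0^1 (1-y)^{s-1} y^{-1/2} \d y
\\
&= s(2s-1) \int_0^1 (1-y)^{s-1} y^{-1/2} \d y
= 2\sqrt{\pi} \, \frac{\Gamma(a+3/2)}{\Gamma(a)}
= \frac{\pi}{B(a)}.
\end{align*}
The last two equalities follow from Euler's formula for the Beta integral.
\end{proof}

\section{Opposite peeling and the optimal exponent}\label{sec:optimal}

We now prove Theorem~\ref{thm:optimal}. For $a>0$, put
\[
\kappa(a) = C \Big( \frac{\pi}{B(a)} - \frac32 I_a(1/2) \Big),
\]
which has the sign of $a-c_*$. The bounds $B(a) \le 1/a$ and $I_a(1/2) \le \int_0^{1/2} x^{1/2}(1-x)^{-5/2} \d x = 2/3$ show, without numerical evaluation, that $c < c_* \le 1/\pi < 3/2$.

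\begin{proof}[Proof of the upper bound]
Fix $a \in (0,c_*)$. Consider a sequence of pairs $(p,j)$ along which $p \to \infty$ and $j/p \to u \in [0,1/2]$. Since $L_a(p,\cdot)$ is non-decreasing, Lemma~\ref{lem:limits} gives
\[
\liminf \, p^{3/2} \big( L_a(p,j/p) + L_a(p,1-j/p) \big)
\ge \frac{3C}{2} \big( I_a(u) + I_a(1-u) \big)
\ge 3C I_a(1/2).
\]
Here $I_a(1)=\infty$, and the second inequality holds because $I_a$ is convex, its integrand being increasing. By compactness of $[0,1/2]$ we deduce that
\[
\limsup_{p \to \infty} \, \max_{j \le p/2} \, p^{3/2} \big(\lambda_a(p,j)-1\big) \le \kappa(a) < 0.
\]
Thus~\eqref{eq:drift} holds for this value of $a$, and~\eqref{eq:final} follows as before. We conclude by letting $a \uparrow c_*$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Consider an algorithm which chooses $j = \lfloor p/2 \rfloor$ for as long as $E$ is on the boundary. Lemma~\ref{lem:step} is then an equality whenever $p \ge 2$. Fix $a>c_*$. By Lemma~\ref{lem:limits}, the monotonicity of $L_a(p,\cdot)$ and the continuity of $I_a$ at $1/2$, we have $p^{3/2} (\lambda_a(p,\lfloor p/2 \rfloor)-1) \to \kappa(a) > 0$. Pick an integer $p_1 \ge 2$ such that $\lambda_a(p,\lfloor p/2 \rfloor) \ge 1$ for all $p>p_1$, and set
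\[
g = f_a - p_1^{a+1/2} f_{-1/2},
\]
so that $g(p)>0$ if and only if $p>p_1$. Since $\lambda_{-1/2} \le 1$, on the event $A_n \cap \{P_n>p_1\}$ we have
\[
\E\big[g(P_{n+1}) \one_{A_{n+1}} \mid \F_n\big] \ge g(P_n).
\]
Outside this event $g(P_n)_+ \one_{A_n}$ vanishes, so this non-negative process is a submartingale. Its mean at time $p_1$ is positive: $\nu$ charges the positive integers, so with positive probability the first $p_1$ steps all increase the perimeter, in which case they leave $E$ on the boundary. As $g(p)_+ \le \eta^{-1} p^a$, we obtain
\begin{equation}\label{eq:lower}
\inf_{n \ge p_1} \E\big[P_n^a \one_{A_n}\big] > 0.
\end{equation}

We next bound higher moments. Let $\mu_b(n) = \E[f_b(P_n) \one_{A_n}]$. For every $b>0$, Lemma~\ref{lem:limits} provides a constant $K_b>0$ such that $\lambda_b(p,j) \le L_b(p,\infty) \le 1 + K_b p^{-3/2}$ for all $p \ge 1$. By Lemma~\ref{lem:step},
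\[
\mu_b(n+1) \le \mu_b(n) + K_b \, \mu_{b-3/2}(n).
\]
Since $\mu_0$ is bounded, induction gives $\mu_{3k/2}(n) = O(n^k)$ for every integer $k \ge 0$. Take $k$ so large that $\theta = 2a/(3k)<1$. By H\"older's inequality,
\[
\E\big[P_n^a \one_{A_n}\big]
\le \E\big[P_n^{3k/2} \one_{A_n}\big]^{\theta} \, \P(A_n)^{1-\theta}
= O(n^{2a/3}) \, \P(A_n)^{1-\theta}.
\]
Together with~\eqref{eq:lower}, this shows that
\[
\liminf_{n \to \infty} \frac{\log \P(A_n)}{\log n} \ge -\frac{2a}{3(1-\theta)}.
\]
Letting $k \to \infty$ and then $a \downarrow c_*$, we get $\P(\Root \in \partial \e_n) \ge \P(A_n) \ge n^{-2c_*/3+o(1)}$.
\end{proof}

\end{document}
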